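\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IQbar}{{\overline{\mathbb{Q}}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Sbar}{{\overline{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Abar}{{\overline{\mathcal{A}}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\stab}[1]{\mathrm{Stab}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{{#1}^{\mathrm{sm}}}
\newcommand{\vol}{\mathrm{vol}}
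\renewcommand{\subset}{\subseteq}

\begin{document}

\title[The Height Inequality of Gao and Habegger]{A Short Proof of the
Height Inequality of Gao and Habegger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G50, 14G25, 14K15}

\begin{abstract}
Gao and Habegger showed that on a subvariety of an abelian scheme over a
curve, and away from its generically special subvarieties, the
N\'eron--Tate height bounds the height on the base. We give a short proof
of their theorem in full. Its hardest step is the classification of the
subvarieties that are degenerate for the Betti map. We carry out this
step by separating holomorphic from antiholomorphic variables in one
power series, and use no o-minimality, functional transcendence, Hodge
theory, or dynamics. The Geometric Bogomolov Conjecture over the function
field of a curve in characteristic $0$ follows from the same argument.
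\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2018, Gao and Habegger \cite{GH} proved a height inequality on
subvarieties of an abelian scheme over a curve. They deduced the
Geometric Bogomolov Conjecture over the function field of a curve in
characteristic $0$. The purpose of this paper is to give a short and
elementary proof of the inequality, Theorem~\ref{thm:main} below, and of
the two other results stated in the introduction of \cite{GH}.

Throughout, $k$ is an algebraically closed field of characteristic $0$
and $S$ is a smooth irreducible curve over $k$. We write $\Sbar$ for its
smooth completion, $K$ for its function field, and $\Kbar$ for an
algebraic closure of $K$. An abelian variety $B$ over $\Kbar$ has a trace
$B^{\Kbar/k}$, and $B^{\Kbar/k}\otimes_k\Kbar$ is the largest abelian
subvariety of $B$ that comes from $k$. A subvariety of $B$ is
\emph{special} if it equals
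\[
(Z\otimes_k\Kbar)+T,
\]
where $Z\subset B^{\Kbar/k}$ is closed and irreducible and $T$ is a
\emph{torsion coset}, that is, an abelian subvariety of $B$ translated by
a point of finite order.

\begin{theorem}[{\cite[Theorem~1.1 and Appendix~A]{GH}}]\label{thm:GBC}
Let $A$ be an abelian variety over $K$ and let $\hat h_{K,A,L}$ be the
N\'eron--Tate height of a symmetric ample line bundle $L$ on $A$. If an
irreducible closed subvariety $Y$ of $A\otimes_K\Kbar$ is not special,
then $\hat h_{K,A,L}$ is bounded from below by a positive constant on a
Zariski open and dense subset of $Y$.
\end{theorem}

Earlier cases are due to Gubler \cite{Gubler}, Cinkir \cite{Cinkir}, and
Yamaki \cite{Yamaki}, among others; see \cite{GH} for the history.

The height inequality takes place on a model. Let $\pi\colon\cA\to S$ be
an abelian scheme of relative dimension $g\ge 1$ with generic fiber $A$.

\begin{definition}
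Let $X\subset\cA$ be closed and irreducible. We call $X$
\textbf{generically special} if $\pi(X)=S$ and each irreducible component
of $X\times_S\mathrm{Spec}\,\Kbar$ is special in $A\otimes_K\Kbar$. We
write $X^*$ for the set of points of $X$ that lie on no generically
special subvariety contained in $X$.
\end{definition}

\begin{proposition}[{\cite[Proposition~1.3]{GH}}]\label{prop:open}
Among the generically special subvarieties contained in $X$, only
finitely many are maximal. Hence $X^*$ is Zariski open in $X$, and it is
non-empty unless $X$ is generically special.
\end{proposition}

Fix a symmetric and relatively ample line bundle $\cL$ on $\cA/S$ and an
ample line bundle $\cM$ on $\Sbar$. Let $\iota\colon\cA\to\IP^m\times S$
be any closed immersion over $S$ under which $\cO(1)$ pulls back to
$\cL^{\otimes a}$, with $a\ge 1$, times a line bundle coming from $S$.
Such immersions exist because $\cL$ is relatively ample.

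If $k=\IQbar$, these data define three heights. The first is a height
$h_{S,\cM}\ge 0$ on $S(\IQbar)$ attached to $\cM$. The second is the
fiberwise N\'eron--Tate height $\hat h_{\cA,\cL}\ge 0$ on $\cA(\IQbar)$.
The third is the naive height
\[
h_{\cA,\iota}(P)=\frac1a h(P')+h_{S,\cM}(\pi(P)),
\]
where $\iota(P)=(P',\pi(P))$ and $h$ is the absolute logarithmic Weil
height on $\IP^m(\IQbar)$.

\begin{theorem}[{\cite[Theorems~1.4 and 1.4$'$]{GH}}]\label{thm:main}
Suppose $k=\IQbar$. For each irreducible closed subvariety $X$ of $\cA$
there is a constant $c>0$ such that every $P\in X^*(\IQbar)$ satisfies
\[
h_{S,\cM}(\pi(P))\le h_{\cA,\iota}(P)\le
c\left(1+\hat h_{\cA,\cL}(P)\right).
\]
\end{theorem}

The proof in \cite{GH} has two halves. The first shows that a subvariety
which is degenerate for the Betti map is generically special. The second
proves the inequality on a non-degenerate subvariety. The second half was
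greatly shortened, and extended to any base, by Dimitrov, Gao, and
Habegger \cite{DGH}; see also Yuan and Zhang \cite{YZ}.

The proofs of the first half that we know of all rest on deep results.
The original one uses the Pila--Wilkie Theorem, Ax's Theorem, the Tits
Alternative, Deligne's theorems on monodromy, and a uniform
Manin--Mumford Theorem. Cantat, Gao, Habegger, and Xie \cite{CGHX} found
a shorter one. It combines the semisimplicity of monodromy and
subanalytic geometry with a theorem of Muchnik and Guivarc'h--Starkov on
orbits in real tori. Gao \cite{Gao} treats any base using the mixed
Ax--Schanuel Theorem. There are also approaches to
Theorem~\ref{thm:GBC} without the Betti map. Xie and Yuan \cite{XY} rely
on Yamaki's reduction \cite{Yamaki} and on the Manin--Mumford Conjecture.
Lin, Lu, and Yap \cite{LLY}, who also obtain uniform height gaps, use
Arakelov theory over globally valued fields. These later works go beyond
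Theorems~\ref{thm:GBC} and~\ref{thm:main} in directions that we do not
pursue.

Our contribution is a proof of the first half by a local computation,
Lemma~\ref{lem:rigid}. Besides textbook algebraic and complex geometry
and Weil's Height Machine, the whole paper uses only the classical
theorems of Chow and Lang--N\'eron recalled in \S\ref{sec:notation}. No
result of the papers discussed above is assumed.

\subsection{Outline of the Proof and Organization of the Paper}

The proof has three parts.

\medskip
\textbf{Part 1: Comparing Two Nearby Fibers.}
The Betti map, see \S\ref{sec:betti}, identifies nearby fibers $\cA_s$
and $\cA_t$ as real Lie groups. Write this identification on Lie algebras
as $\alpha+\beta$, with $\alpha$ complex linear and $\beta$ antilinear.
If $X$ is degenerate, then $X_s$ is carried to $X_t$. So locally, after
moving a smooth point to the origin, $\alpha x+\beta x\in X_t$ for all
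$x\in X_s$. The first summand is holomorphic in $x$ and the second is
antiholomorphic. They can therefore be varied independently:
\[
\alpha x+\beta y\in X_t\quad\text{for all small }x,y\in X_s.
\]
Thus $\beta y$ stabilizes $X_t$. Once we have divided by the stabilizer,
this forces $\beta y=0$, and the abelian subvariety generated by
$X_s-X_s$ does not vary with $s$. What remains is the case of a single
section, which is classical. This is done in \S\ref{sec:degenerate}.

Treating $z$ and $\overline z$ as independent variables is an old device,
used for example by Calabi \cite{Calabi}. We are not aware of an earlier
application to the present problem.

\medskip
\textbf{Part 2: The Degree of $[N]X$.}
If $X$ is not degenerate, then the degree of $[N]X$ is at least a
constant times $N^2$ times the degree of its generic fiber. Comparing two
Hilbert polynomials then gives a section of a line bundle on $[N]X$ that
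vanishes to high order along a fiber, see \S\ref{sec:intersection}. This
is the method of \cite{DGH}, and a similar volume comparison appears in
\cite{CGHX}. Over a curve it needs neither the Betti form nor equations
for $[N]$, and the required case of Siu's bigness criterion is a
dimension count.

\medskip
\textbf{Part 3: Passing to Heights.}
The section gives a lower bound for the naive height of $[N]P$. For one
large $N$ it outweighs the difference between the naive height and the
N\'eron--Tate height, see \S\ref{sec:NT}. This step is taken from
\cite{Hab} and \cite{GH}; the latter credits the strategy to Masser. We
carry it out for number field and function field heights at once.
Theorem~\ref{thm:GBC} and Proposition~\ref{prop:open} then follow in
\S\ref{sec:GBC} without a specialization argument.

\section{Notation}\label{sec:notation}

We put $\IN=\{1,2,\ldots\}$ and write $[N]$ for multiplication by $N$.
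The generic fiber of a scheme $X$ over $S$ or $\Sbar$ is $X_K$, and its
geometric generic fiber is $X_\Kbar$. The smooth locus of a variety $X$
is $\sm X$.

Let $Y$ be an irreducible closed subvariety of an abelian variety over an
algebraically closed field. Its stabilizer $\stab Y=\{P: P+Y=Y\}$ is an
algebraic subgroup. The group generated by $Y-Y$ is an abelian subvariety
$\gen Y$, equal to the sum of finitely many copies of $Y-Y$. Both
constructions commute with extensions of the algebraically closed base
field.

The trace of an abelian variety $B$ over $\Kbar$ has the following
universal property \cite[\S6]{Conrad}. If $B_0$ is an abelian variety
over $k$, then each homomorphism $B_0\otimes_k\Kbar\to B$ comes from a
unique homomorphism $B_0\to B^{\Kbar/k}$. We use two classical theorems.

\begin{itemize}
\item \emph{Chow's Theorem} \cite[Theorem~3.19]{Conrad}. Let $B$ and $B'$
be abelian varieties over an algebraically closed subfield of $\IC$. Then
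every homomorphism $B\otimes\IC\to B'\otimes\IC$ is defined over this
subfield.
\item \emph{The Lang--N\'eron Theorem} \cite{LN},
\cite[Theorem~7.1]{Conrad}. If $B$ is an abelian variety over $K$ such
that $B_\Kbar$ has trace zero, then $B(K)$ is finitely generated.
\end{itemize}

\subsection{Embedding the Abelian Scheme}\label{ssec:embedding}

Let $\Abar$ be the Zariski closure of $\iota(\cA)$ in $\IP^m\times\Sbar$.
We denote its projection to $\Sbar$ by $\pi$ again, so
$\pi^{-1}(S)=\cA$. Fix a point $s_0\in S(k)$ and $a'\in\IN$ such that
$\cM^{\otimes a'}$ is very ample. On $\Abar$ we have the line bundles
\[
H=\cO(1)\otimes\pi^*\cM^{\otimes a'}\quad\text{and}\quad
F=\pi^*\cO(s_0).
\]
From now on tensor products of line bundles are written additively. The
bundle $H$ is very ample. We use it to embed $\Abar$ in a projective
space, and all degrees refer to this embedding. On each fiber of
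$\cA\to S$ it restricts to $a\cL$. As $\cL$ is symmetric,
\begin{equation}\label{eq:cube}
[N]^*(H|_A)\cong N^2H|_A .
\end{equation}

\subsection{Heights}\label{ssec:heights}

Let $E$ be a line bundle on a projective variety $Y$ over $k$. We
consider two cases.

In the \emph{arithmetic case} $k=\IQbar$, and $h_E\colon Y(\IQbar)\to\IR$
is a Weil height attached to $E$, see \cite[Chapter~2]{BG}. The symbol
$O(1)$ denotes a bounded function.

In the \emph{geometric case} $k$ is arbitrary. A point $P\in Y(K')$, with
$K'/K$ finite, extends to a morphism from the smooth projective curve
with function field $K'$ to $Y$. Setting $h_E(P)=\deg(P^*E)/[K':K]$
defines $h_E\colon Y(\Kbar)\to\IR$. In this case \emph{the symbol $O(1)$
denotes zero}.

In both cases $h_E$ is additive in $E$ and compatible with pull-backs, up
to $O(1)$. Moreover, if $f$ is a global section of $E$, then
\begin{equation}\label{eq:positivity}
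h_E(P)\ge O(1)\quad\text{for all $P$ with } f(P)\neq0 .
\end{equation}

In statements about heights, a \emph{point of $\cA$} means an element of
$\cA(\IQbar)$ in the arithmetic case and of $A(\Kbar)$ in the geometric
case. We take $h_F=h_{\cO(s_0)}\circ\pi$, so that $h_F([N]P)=h_F(P)$. In
the geometric case
\begin{equation}\label{eq:hF}
h_F(P)=1\quad\text{for all } P\in A(\Kbar).
\end{equation}
The N\'eron--Tate height of a point of $\cA$ is
\[
\hat h(P)=\frac1a\lim_{l\to\infty}\frac{h_H([2^l]P)}{4^l}.
\]
It is $\hat h_{\cA,\cL}$ in the arithmetic case, and $\hat h_{K,A,L}$
with $L=\cL|_A$ in the geometric case. It is non-negative and satisfies
$\hat h([N]P)=N^2\hat h(P)$.

\section{The Betti Map}\label{sec:betti}

In this section $k\subset\IC$, and topological terms refer to the complex
topology. The material is standard, compare \cite[\S4]{GH} and
\cite{CGHX}.

Let $\Delta\subset S(\IC)$ be an open disc and let $\cA_\Delta$ be its
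preimage in $\cA(\IC)$. Trivialize the bundle of Lie algebras over
$\Delta$. The kernel of the fiberwise exponential map
$\exp_s\colon\IC^g\to\cA_s(\IC)$ is then $\Omega(s)\IZ^{2g}$, for a
$g\times2g$ matrix $\Omega(s)$ that is holomorphic in $s\in\Delta$. We
view $\Omega(s)$ as an $\IR$-linear isomorphism $\IR^{2g}\to\IC^g$. With
$\IT=\IR/\IZ$ we obtain a diffeomorphism
\begin{equation}\label{eq:trivialization}
\IT^{2g}\times\Delta\to\cA_\Delta,\qquad
(\xi,s)\mapsto\exp_s(\Omega(s)\xi).
\end{equation}
The first component $b\colon\cA_\Delta\to\IT^{2g}$ of its inverse is the
\emph{Betti map}. It is a group isomorphism on each fiber, so
$b\circ[N]=Nb$.

For fixed $\xi$ the map \eqref{eq:trivialization} is a holomorphic
section over $\Delta$. We call its image $b^{-1}(\xi)$ a \emph{leaf}.
Moving along leaves defines isomorphisms of real Lie groups
\[
\tau_{s,t}\colon\cA_s(\IC)\to\cA_t(\IC)\qquad(s,t\in\Delta)
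\]
with differential $\Omega(t)\Omega(s)^{-1}$.

A homomorphism of abelian schemes is given in Betti coordinates by an
integral matrix. This matrix is continuous in $s$ and so locally
constant. Hence homomorphisms map leaves onto leaves. For the same
reason, the germ of the leaf through a point depends on no choices. In a
constant abelian scheme the leaves are the constant sections.

\begin{definition}
Let $X$ be an irreducible closed subvariety of $\cA$ that dominates $S$.
We call $X$ \textbf{degenerate} if, over every disc, each leaf that meets
$X(\IC)$ is contained in $X(\IC)$.
\end{definition}

\begin{lemma}\label{lem:betti}
Let $X$ be an irreducible closed subvariety of $\cA$ that dominates $S$.
\begin{enumerate}
\item[(i)] If $X$ is degenerate, so is its image under any homomorphism
of abelian schemes over $S$.
\item[(ii)] If $X$ is degenerate and $S'\to S$ is \'etale with $S'$
irreducible, then each irreducible component of $X\times_SS'$ is
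degenerate.
\item[(iii)] If $X$ is not degenerate, then for some disc $\Delta$ the
restriction of $b$ to $\sm X(\IC)\cap\cA_\Delta$ is an immersion at some
point.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because homomorphisms map leaves onto leaves.

For the other parts we claim that $X$ is degenerate as soon as it
contains the germ of the leaf through $P$ for all $P$ in a dense subset
of $X(\IC)$. Indeed, let $\Delta$ be a disc. If such a $P$ lies above
$\Delta$, then $\tau_{\pi(P),t}(P)\in X(\IC)$ for all $t\in\Delta$ by the
Identity Theorem. This condition on $P$ is closed, so it holds on all of
$X(\IC)\cap\cA_\Delta$.

To prove (ii), apply the claim to the points of the given component that
lie on no other component.

To prove (iii), suppose the restriction of $b$ is nowhere an immersion,
for any disc. At $P\in\sm X(\IC)$ the kernel of the differential of $b$
is the tangent space of the leaf, a complex line. It meets the complex
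vector space $T_PX$ non-trivially and so lies in it. Thus the two real
coordinate vector fields of $\Delta$, lifted by
\eqref{eq:trivialization}, are tangent to $\sm X(\IC)$. Their local flows
preserve $\sm X(\IC)$, which therefore contains the germ of the leaf
through each of its points. By the claim $X$ is degenerate.
\end{proof}

\section{Degenerate Subvarieties}\label{sec:degenerate}

In this section $k$ is a countable, algebraically closed subfield of
$\IC$. We prove the following form of \cite[Theorem~5.1]{GH}.

\begin{theorem}\label{thm:degenerate}
Every degenerate subvariety of $\cA$ is generically special.
\end{theorem}

\subsection{Real Isomorphisms of Abelian Varieties}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:rigid}
Let $B$ and $B'$ be complex abelian varieties and let
$\tau\colon B(\IC)\to B'(\IC)$ be an isomorphism of real Lie groups.
Write its differential as $\alpha+\beta$, with $\alpha$ complex linear
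and $\beta$ antilinear, and assume that $\alpha$ is invertible. Let
$Y\subset B$ and $Y'\subset B'$ be irreducible closed subvarieties of the
same dimension with $\tau(Y(\IC))=Y'(\IC)$. If $\stab{Y'}$ is finite,
then $\tau$ restricts to an isomorphism of abelian varieties
$\gen Y\to\gen{Y'}$.
\end{lemma}

\begin{proof}
Being a group isomorphism, $\tau$ maps $\gen Y$ bijectively onto
$\gen{Y'}$. We must show that it is holomorphic on $\gen Y$, that is,
that $\beta$ vanishes on $\mathrm{Lie}\,\gen Y$.

We may assume $d=\dim Y\ge1$. After translating $Y$ and $Y'$ by
corresponding points, $0$ is a smooth point of $Y$. Choose a ball
$D\subset\IC^d$ centered at $0$ and a holomorphic immersion
$u\colon D\to\mathrm{Lie}\,B$ with $u(0)=0$ such that $\exp\circ\,u$
parametrizes an open subset of $\sm Y(\IC)$.

Let $f$ be a holomorphic function near $0\in\mathrm{Lie}\,B'$ that
vanishes on $\exp^{-1}(Y'(\IC))$. As $\beta$ is antilinear, the function
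\[
(z,w)\mapsto f\bigl(\alpha u(z)+\beta u(\overline w)\bigr)
=\sum_{I,J}c_{IJ}\,z^Iw^J
\]
is holomorphic near $(0,0)$. It vanishes for $w=\overline z$ because
$\tau$ maps $Y$ into $Y'$. Applying
$\partial_z^I\partial_{\overline z}^J$ at $z=0$ to the identity
$\sum c_{IJ}z^I\overline z^J=0$ shows that all $c_{IJ}$ are zero. Now let
$f$ run over finitely many local equations of $\exp^{-1}(Y'(\IC))$. After
shrinking $D$ we find
\begin{equation}\label{eq:separated}
\exp(\alpha u(z))+\exp(\beta u(w))\in Y'(\IC)
\quad\text{for all } z,w\in D .
\end{equation}

Take $w=0$ first. Since $\alpha$ is invertible,
$z\mapsto\exp(\alpha u(z))$ is a holomorphic immersion of $D$ with values
in $Y'$. Its image is Zariski dense in $Y'$, which is irreducible of
dimension $d$. So \eqref{eq:separated} implies
$\exp(\beta u(w))\in\stab{Y'}$ for every $w\in D$. The continuous map
$\beta\circ u$ thus takes values in a discrete set. As $D$ is connected
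and $u(0)=0$, we conclude that $u(D)\subset\ker\beta$.

For large $l$ the morphism $Y^{2l}\to\gen Y$ that sends
$(y_1,\ldots,y_{2l})$ to $\sum_i(-1)^iy_i$ is surjective. By generic
smoothness it is a submersion at some point of the Zariski dense set
$\exp(u(D))^{2l}$. Hence $\mathrm{Lie}\,\gen Y$ is a sum of tangent
spaces of $u(D)$. These all lie in $\ker\beta$.
\end{proof}

\subsection{Degenerate Sections}

The following lemma is a well-known form of Manin's Theorem of the Kernel
\cite{Manin}. We include its short deduction from the Lang--N\'eron
Theorem, for which we claim no novelty.

\begin{lemma}\label{lem:section}
Suppose $A_\Kbar$ has trace zero. A section $\sigma\colon S\to\cA$ with
degenerate image has finite order.
\end{lemma}

\begin{proof}
Fix $s\in S(\IC)$. Following the leaves along a loop based at $s$ gives a
continuous automorphism of the group $\cA_s(\IC)$. The points fixed by
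all loops form a closed subgroup $G$, and $\sigma(s)\in G$ by hypothesis.

Let $P\in G$ have finite order $N$. The kernel $\cA[N]$ of $[N]$ is
finite and \'etale over $S$, and above a disc it is a union of leaves. So
the connected component of $\cA[N](\IC)$ through $P$ has degree $1$ over
$S(\IC)$. As $k$ is algebraically closed, this component comes from a
connected component of the $k$-scheme $\cA[N]$, which is then a section.
Thus $P$ is the value at $s$ of a torsion point of $A(K)$.

By the Lang--N\'eron Theorem, $G$ has only finitely many points of finite
order. Its identity component is a real torus and so must be trivial.
Hence $G$ is finite and $[N]\sigma(s)=0$ for some $N\in\IN$. Near $s$ the
image of $[N]\circ\sigma$ is the leaf through $0$. So $[N]\circ\sigma$
vanishes near $s$, and therefore everywhere.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{thm:degenerate}}

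We need one formal property of special subvarieties.

\begin{lemma}\label{lem:preimage}
Let $p\colon B\to B'$ be a surjective homomorphism of abelian varieties
over $\Kbar$. If $Y'\subset B'$ is special, so is each irreducible
component of $p^{-1}(Y')$.
\end{lemma}

\begin{proof}
Write $Y'=(Z'\otimes_k\Kbar)+T'$ as in the definition. By Poincar\'e's
Reducibility Theorem there are a homomorphism $q\colon B'\to B$ and
$l\in\IN$ with $p\circ q=[l]$. The induced maps on traces satisfy the
same relation, so $B^{\Kbar/k}\to B'^{\,\Kbar/k}$ is surjective. Choose a
closed irreducible $Z\subset B^{\Kbar/k}$ with image $Z'$. Then
\[
p^{-1}(Y')=(Z\otimes_k\Kbar)+p^{-1}(T').
\]
Torsion cosets are exactly the irreducible components of algebraic
subgroups. So $p^{-1}(T')$ is a finite union of torsion cosets, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Let $X$ be degenerate and let $Y$ be an irreducible component of
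$X_\Kbar$. We show in three steps that $Y$ is special.

\medskip
\noindent\emph{Step 1: Dividing by the stabilizer.}
Let $A_0$ be the trace of $A_\Kbar/\stab Y$. By Poincar\'e's Reducibility
Theorem this quotient is isogenous to $(A_0\otimes_k\Kbar)\times A_1$,
where $A_1$ has trace zero. We obtain a surjective homomorphism
\[
p\colon A_\Kbar\to(A_0\otimes_k\Kbar)\times A_1
\]
whose kernel contains $\stab Y$ with finite index. Put $Y'=p(Y)$. Then
$p^{-1}(Y')=Y+\ker p$ is a finite union of translates of $Y$. By
Lemma~\ref{lem:preimage} it suffices to show that $Y'$ is special. The
group $p^{-1}(\stab{Y'})$ permutes these translates, so $\stab Y$ has
finite index in it. Therefore $\stab{Y'}$ is finite.

We replace $S$ by an irreducible curve that is \'etale over it, which
does not change $\Kbar$. In this way we arrange that $Y$, $A_1$, and $p$
are defined over $K$, that $A_1$ extends to an abelian scheme $\cA_1$
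over $S$, and that $p$ extends to a homomorphism from $\cA$ to
\[
\cA'=(A_0\times S)\times_S\cA_1 .
\]
The Zariski closure of $Y$ in $\cA$ is degenerate by
Lemma~\ref{lem:betti}(ii). Its image $X'\subset\cA'$ is degenerate by
Lemma~\ref{lem:betti}(i), and $X'_\Kbar=Y'$. After shrinking $S$, all
fibers of $X'\to S$ are geometrically irreducible
\cite[Th\'eor\`eme~9.7.7]{EGA} and of dimension $\dim Y'$. We give them
the reduced structure.

\medskip
\noindent\emph{Step 2: The abelian variety $\gen{Y'}$ comes from $k$.}
Fix $s\in S(k)$ and a disc $\Delta$ containing $s$. We use the notation
of \S\ref{sec:betti} for $\cA'$. The complex linear part of
$\Omega(t)\Omega(s)^{-1}$ is continuous in $t$ and is the identity for
$t=s$. As $k$ is countable, we can choose $t\in\Delta\setminus S(k)$ for
which it is invertible.

The point $t$ lies above the generic point of the $k$-scheme $S$. So it
defines a $k$-embedding $K\to\IC$, which we extend to $\Kbar$. For this
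embedding,
\[
\cA'_t=\cA'_\Kbar\otimes_\Kbar\IC\quad\text{and}\quad
X'_t=Y'\otimes_\Kbar\IC .
\]
In particular $\stab{X'_t}$ is finite. Since $X'$ is degenerate,
$\tau_{s,t}$ maps $X'_s(\IC)$ onto $X'_t(\IC)$. Lemma~\ref{lem:rigid}
gives an isomorphism
\[
\gen{X'_s}\otimes_k\IC\;\cong\;\gen{Y'}\otimes_\Kbar\IC .
\]
By Chow's Theorem it descends to an isomorphism
$\gen{X'_s}\otimes_k\Kbar\cong\gen{Y'}$.

\medskip
\noindent\emph{Step 3: The two projections.}
As $A_1$ has trace zero, Step~2 shows that the projection
$\gen{Y'}\to A_1$ vanishes. So $Y'$ projects to a single point $Q$ of
$A_1$. This point is $K$-rational and extends to a section of $\cA_1$.
The image of the section is the projection of $X'$, so it is degenerate.
By Lemma~\ref{lem:section}, applied to $\cA_1$, the point $Q$ has finite
order.

The projection of $X'$ to $A_0\times S$ is degenerate as well. There the
leaves are the constant sections. So this projection equals $Z\times S$,
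where $Z\subset A_0$ is its fiber above $s$, an irreducible closed
subvariety defined over $k$. We conclude that
$Y'=(Z\otimes_k\Kbar)\times\{Q\}$, which is special.
\end{proof}

\section{Intersection Numbers}\label{sec:intersection}

Now $k$ is again any algebraically closed field of characteristic $0$.
Let $X$ be an irreducible closed subvariety of $\cA$ that dominates $S$
and is not generically special. Put $n=\dim X$. For $N\in\IN$ let $X_N$
be the Zariski closure of $[N]X$ in $\Abar$. It has dimension $n$, and
its generic fiber $X_{N,K}$ has dimension $n-1$.

\begin{proposition}\label{prop:section}
For every $\lambda\in\IN$ there are $N,j\in\IN$ such that the restriction
of $j(H-\lambda F)$ to $X_N$ has a non-zero global section.
\end{proposition}

We first compare two degrees.

\begin{lemma}\label{lem:growth}
There is $\kappa>0$ such that $\deg X_N\ge\kappa N^2\deg X_{N,K}$ for all
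$N\in\IN$.
\end{lemma}

\begin{proof}
All our data descend to a countable, algebraically closed subfield of
$k$, and this does not affect degrees. The descent of $X$ is not
generically special, since special subvarieties remain special when the
constant field is enlarged. So we may assume that $k$ is countable and
contained in $\IC$.

Let $e_N$ be the degree of the finite morphism $[N]\colon X\to[N]X$. By
\eqref{eq:cube} and the projection formula on $A$,
\begin{equation}\label{eq:fiberdegree}
e_N\deg X_{N,K}=N^{2(n-1)}\deg X_K .
\end{equation}

Let $\gamma$ be the Riemannian metric on $\cA(\IC)$ induced by the
Fubini--Study metric. By Wirtinger's Theorem
\cite[Chapter~0, \S2 and Chapter~1, \S3]{GrH} we can scale it so that the
degree of an $n$-dimensional projective variety is the volume of its
smooth locus. Outside proper subvarieties, $[N]\colon X\to[N]X$ is a
covering with $e_N$ sheets. Hence
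\[
e_N\deg X_N=\vol\bigl(\sm X(\IC),[N]^*\gamma\bigr).
\]

By Theorem~\ref{thm:degenerate} the variety $X$ is not degenerate. So
Lemma~\ref{lem:betti}(iii) provides a disc $\Delta$ and a non-empty open
subset $W$ of $\sm X(\IC)\cap\cA_\Delta$ on which $b$ is an immersion. We
may assume that $W$ lies above a compact subset $\Delta'$ of $\Delta$.
Let $\gamma_0$ be the standard flat metric on $\IT^{2g}$. As
$\pi^{-1}(\Delta')$ is compact, there is $\delta>0$ with
$\gamma\ge\delta\,b^*\gamma_0$ at all of its points. This set is stable
under $[N]$ and $b\circ[N]=Nb$. So at all of its points
\[
[N]^*\gamma\ge\delta N^2\,b^*\gamma_0 .
\]
The form $b^*\gamma_0$ is positive definite on $W$, which has real
dimension $2n$. Therefore
\[
e_N\deg X_N\ge\delta^nN^{2n}\,\vol(W,b^*\gamma_0),
\]
and the last volume is positive and independent of $N$. The lemma follows
on dividing by \eqref{eq:fiberdegree}.
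\end{proof}

The remaining step is an elementary case of Siu's criterion
\cite[Theorem~2.2.15]{Laz}, which we prove directly.

\begin{proof}[Proof of Proposition~\ref{prop:section}]
By Lemma~\ref{lem:growth} we can fix $N$ with
$\deg X_N>n\lambda\deg X_{N,K}$. Let $\Phi$ be the scheme-theoretic fiber
of $X_N\to\Sbar$ above $s_0$. It is an effective Cartier divisor on $X_N$
with line bundle $F|_{X_N}$, and $F|_\Phi$ is trivial. So for all
integers $i$ and $j$ we have an exact sequence
\[
0\to H^0(X_N,jH-(i+1)F)\to H^0(X_N,jH-iF)\to H^0(\Phi,jH).
\]
The morphism $X_N\to\Sbar$ is flat, so $\Phi$ and $X_{N,K}$ have the same
Hilbert polynomial \cite[III.9.7 and III.9.9]{Hartshorne}. Using the
sequences for $0\le i<j\lambda$ we find, as $j\to\infty$,
\begin{align*}
\dim H^0(X_N,j(H-\lambda F))
&\ge\dim H^0(X_N,jH)-j\lambda\dim H^0(\Phi,jH)\\
&=\bigl(\deg X_N-n\lambda\deg X_{N,K}\bigr)\frac{j^n}{n!}+o(j^n).
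\end{align*}
This is positive for large $j$.
\end{proof}

\section{N\'eron--Tate Height and Height on the Base}\label{sec:NT}

\subsection{The Inequality on an Open Subset}

Both statements of this subsection hold in the arithmetic and in the
geometric case, with the conventions of \S\ref{ssec:heights}. The first
is one half of the estimate of Silverman and Tate
\cite[Theorem~A]{Silverman}. We recall the usual proof.

\begin{lemma}\label{lem:ST}
There are $c_0\in\IN$ and a Zariski open and dense subset $S_0\subset S$
such that
\[
h_H(P)\le a\hat h(P)+c_0h_F(P)+O(1)
\]
for all points $P$ of $\cA$ above $S_0$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Abar\times\Abar$ be the Zariski closure of the graph
of $[2]$, with projections $p_1$ and $p_2$, and let $\rho=\pi\circ p_1$.
The generic fiber of $\rho$ is $A$, and $E=p_2^*H-4p_1^*H$ is trivial on
it by \eqref{eq:cube}. So $\rho_*E$ is a coherent sheaf of rank $1$ on
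$\Sbar$. For large $c_0$ its twist by $\cO(3c_0s_0)$ has a global section
that is non-zero at the generic point. This is a section of
$E+3c_0p_1^*F$ with no zero on the generic fiber of $\rho$. As $\rho$ is
proper, it has no zero above some Zariski open and dense $S_0\subset S$.

We apply \eqref{eq:positivity} at $(P,[2]P)$, for $P$ above $S_0$, and
get
\[
h_H([2]P)-4h_H(P)+3c_0h_F(P)\ge O(1).
\]
Since $h_F([2]P)=h_F(P)$, the function $v=h_H-c_0h_F$ satisfies
$v(P)\le v([2]P)/4+O(1)$ above $S_0$. Iterating and summing a geometric
series gives $v(P)\le v([2^l]P)/4^l+O(1)$, uniformly in $l$. The first
term on the right tends to $a\hat h(P)$ as $l\to\infty$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $X$ be an irreducible closed subvariety of $\cA$ that dominates $S$
and is not generically special. There are $N\in\IN$ and a Zariski open
and dense subset $U\subset X$, lying above $S_0$, such that
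\[
h_F(P)\le aN^2\hat h(P)+O(1)
\]
for all points $P$ of $\cA$ that lie in $U$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:section} with $\lambda=c_0+1$ gives $N$, $j$, and a
non-zero section $f$ of $j(H-\lambda F)$ on $X_N$. Let $U$ be the set of
$P\in X$ above $S_0$ with $f([N]P)\neq0$. It is Zariski open and
non-empty. For $P$ in $U$ we apply first \eqref{eq:positivity} and then
Lemma~\ref{lem:ST} to $[N]P$, and obtain
\[
(c_0+1)h_F(P)\le h_H([N]P)+O(1)\le aN^2\hat h(P)+c_0h_F(P)+O(1).
\]
It remains to subtract $c_0h_F(P)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We are in the arithmetic case. The first inequality of the theorem holds
because $h\ge0$. By the definition of $H$ we have
\[
h_{\cA,\iota}(P)\le h(P')+a'h_{S,\cM}(\pi(P))=h_H(P)+O(1).
\]
So it suffices to find $c>0$ with
\begin{equation}\label{eq:goal}
h_H(P)\le c\bigl(1+\hat h(P)\bigr)
\end{equation}
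for all $P\in X^*(\IQbar)$. We argue by induction on $\dim X$.

If $X$ lies in a fiber of $\pi$, then \eqref{eq:goal} holds because
$h_H-a\hat h$ is bounded on that fiber. This covers the case $\dim X=0$.
If $X$ is generically special, then $X^*$ is empty.

In the remaining case we take $U$ and $N$ from
Proposition~\ref{prop:generic}. Together with Lemma~\ref{lem:ST} it gives
\[
h_H(P)\le a(1+c_0N^2)\hat h(P)+O(1)\quad\text{for all }P\in U(\IQbar).
\]
So \eqref{eq:goal} holds on $U$. The complement $X\setminus U$ has
finitely many irreducible components $Z$, all of dimension less than
$\dim X$. A generically special subvariety contained in $Z$ is contained
in $X$, so $X^*\cap Z\subset Z^*$. By induction \eqref{eq:goal} holds on
each $Z^*$, and we take the largest of the finitely many constants.
\qed

\section{Application to the Geometric Bogomolov Conjecture}\label{sec:GBC}

We are now in the geometric case, where $O(1)$ is zero. In view of
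\eqref{eq:hF}, the conclusion of Proposition~\ref{prop:generic} reads
\begin{equation}\label{eq:gap}
\hat h(P)\ge\frac1{aN^2}\quad\text{for all } P\in U_K(\Kbar).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GBC}]
After shrinking $S$, the pair $(A,L)$ extends to a pair $(\cA,\cL)$ as in
the introduction. Let $X$ be the Zariski closure of the image of $Y$ in
$\cA$. Then $Y$ is an irreducible component of $X_\Kbar$, so $X$ is not
generically special. Take $U$ from Proposition~\ref{prop:generic}. Its
preimage in $Y$ is Zariski open and dense, and \eqref{eq:gap} holds
there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
We show by induction on $\dim X$ that $X$ contains finitely many
generically special subvarieties such that any other one in $X$ lies in
one of them. This is clear if $X$ does not dominate $S$ or is itself
generically special. Otherwise take $U$ from
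Proposition~\ref{prop:generic}.

In a special subvariety $(Z\otimes_k\Kbar)+T$, the sums of a point of
$Z(k)$ and a torsion point of $T$ are Zariski dense. They have
N\'eron--Tate height zero, as do all torsion points and all $k$-points of
the trace. By \eqref{eq:gap}, a generically special subvariety contained
in $X$ cannot meet $U$. So it lies in one of the finitely many
irreducible components of $X\setminus U$, to which the induction
hypothesis applies.
\end{proof}

\end{document}
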